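\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}
\newcommand{\U}{\mathcal U}
\newcommand{\V}{\mathcal V}
\newcommand{\T}{\mathcal T}
\newcommand{\Ex}{\mathbb E}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}
\title{A Ribe Theorem for Free Banach Lattices.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the lattice isomorphism class of the free Banach lattice $FBL[E]$ determines the linear structure of the finite dimensional subspaces which lie far out in $E$. We assume that $E$ is separable, has type $p$ and can be renormed to be uniformly convex of power type $q$, where $1/p-1/q<1/2$. This covers every separable subspace or quotient of $L_r$ or of the Schatten class $S_r$, for $1<r<\infty$. If $F$ is any Banach space and $FBL[F]$ is lattice isomorphic to $FBL[E]$, then $F$ is superreflexive and each of $E_\U/E$ and $F_\U/F$ is isomorphic to a complemented subspace of an ultrapower of the other. We deduce that free Banach lattices determine their generating spaces within a large class of $\ell_r$-sums. We also deduce that, for $r\ne2$, no Banach lattice has the same free Banach lattice as $S_r$.
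\end{abstract}
\maketitle

\section{Introduction.}

When de Pagter and Wickstead \cite{dPW} introduced the free Banach lattice over a set $A$, one of their concerns was to recover the size of $A$ from the lattice. Avil\'es, Rodr\'iguez and Tradacete \cite{ART} then constructed the free Banach lattice $FBL[E]$ over a Banach space $E$, the earlier object being $FBL[\ell_1(A)]$. The question now becomes how much of $E$ can be recovered from $FBL[E]$.

The closest earlier work is that of Oikhberg, Taylor, Tradacete and Troitsky \cite{OTTT}; see also \cite{LT} and, for complex scalars, \cite{dHT}. They observed that a lattice isomorphism of $FBL[E]$ onto $FBL[F]$ is composition with a positively homogeneous map $\Phi:F^*\to E^*$. They proved that lattice \emph{isometries} come from linear isometries when the duals are smooth. They also found isomorphic invariants, such as the identity of $E^*$ being $(r,1)$-summing. Those invariants reflect the equivalence
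\[\max_\pm\Big\|\sum\pm\Phi y_i\Big\|\approx\max_\pm\Big\|\sum\pm y_i\Big\|,\]
which takes no account of signs. On the face of it, nothing is said about linear relations between the $y_i$. Nor is there anything to differentiate, as in finite dimensions $\Phi$ may be any positively homogeneous homeomorphism.

We prove that linear structure is preserved all the same. Write $\widehat E=E_\U/E$ for an ultrapower of $E$ modulo the constant sequences. Under the hypothesis on $E$ stated in the abstract, and with none on $F$, Theorem \ref{main} shows that each of $\widehat E$ and $\widehat F$ is complemented in an ultrapower of the other. This is an analogue of the theorems of Ribe \cite{Ri} and of Heinrich and Mankiewicz \cite{HM} on uniformly homeomorphic spaces. For spaces which contain complemented copies of themselves arbitrarily far out, as do $\ell_r$, $L_r$ and $S_r$, the quotient may be dropped. We do not prove that $E$ and $F$ are isomorphic in general, and our method does not apply to $\ell_1$.

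The idea is to evaluate $\Phi$ near a \emph{random} point. A random vector can be very large and yet be almost invisible to each individual functional. If $\Phi$ is not almost linear near such a point then we add to it a vector which witnesses this, placed at a random position. After $M$ such steps the witnesses have largely cancelled, whilst their images have not, and this contradicts the boundedness of the lattice isomorphism. Playing asymptotic smoothness against asymptotic convexity is a familiar idea from \cite{JLPS} and \cite{KR}, but there the maps satisfy Lipschitz conditions.

Notation is fixed in \S2, and \S3 contains estimates for random vectors. The construction just described occupies \S4. It yields almost linear maps in \S5, which we use in \S6 to find the type of $F$. The main theorem is proved in \S7 and applied in \S8. We list some questions in \S9.

\section{Notation.}

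All spaces are real. By \cite{ART}, $FBL[E]$ is a Banach lattice of positively homogeneous functions on $E^*$. It is generated by the evaluations $\delta_e$ ($e\in E$), and $e\mapsto\delta_e$ is a linear isometry. Every operator from $E$ into a Banach lattice extends uniquely to a lattice homomorphism on $FBL[E]$ with the same norm.

\begin{definition}
A separable Banach space $E$ is \emph{admissible} if there are $1<p\le2\le q<\infty$ with $1/p-1/q<1/2$ such that $E$ has type $p$ and has an equivalent norm whose modulus of convexity is of power type $q$.
\end{definition}

For $1<r<\infty$ the spaces $L_r$ and $S_r$, with their subspaces and quotients, are admissible for $p=\min(r,2)$ and $q=\max(r,2)$. So is every separable superreflexive space of type 2.

Until the end of \S7, $E$ is admissible, $F$ is a Banach space and $T:FBL[E]\to FBL[F]$ is a surjective lattice isomorphism. In particular $F$ is separable. We put
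\[X=E^*,\quad Y=F^*,\quad C=\max(\|T\|,\|T^{-1}\|),\quad\alpha=\tfrac12-\tfrac1q,\]
so that $1/p+\alpha<1$. As in \cite{OTTT}, define $\Phi:Y\to X$ and $\Psi:X\to Y$ by
\[\ip{\Phi y}{e}=(T\delta_e)(y),\qquad\ip{\Psi x}{f}=(T^{-1}\delta_f)(x).\]
Checking on generators gives $Tg=g\circ\Phi$, and similarly for $T^{-1}$. Hence $\Psi=\Phi^{-1}$.

If $\xi$ is a simple $Y$-valued function on a finite measure space and $1\le\rho<\infty$, let
\[w_\rho(\xi)=\sup\{\|\ip{\xi}{f}\|_\rho:f\in F,\ \|f\|\le1\},\]
and similarly in $X$. The lattice homomorphism which extends $f\mapsto\ip\xi f$ is $g\mapsto g(\xi)$, so
\begin{equation}\label{univ}
\|g(\xi)\|_\rho\le\|g\|\,w_\rho(\xi)\qquad(g\in FBL[F]).
\end{equation}
Consequently
\begin{equation}\label{weak}
w_\rho(\Phi\xi)\le\|T\|\,w_\rho(\xi),\qquad w_\rho(\xi)\le\|T^{-1}\|\,w_\rho(\Phi\xi).
\end{equation}
A \emph{random vector} is a simple function on a probability space. For these, $\|\Ex\xi\|\le w_1(\xi)\le w_2(\xi)\le w_4(\xi)$. We write $w_\rho(\xi\mid J)$ when the conditional distribution given $J$ is used.

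Fix a free ultrafilter $\U$ on $\mathbb N$. Limits in the index $a$ are taken along $\U$, and ``almost all $a$'' refers to $\U$. A sequence $(\xi_a)$ of random vectors in $Y$ is \emph{$\rho$-null} if $\sup_a w_\rho(\xi_a)<\infty$ and $\lim\|\ip{\xi_a}f\|_\rho=0$ for each $f\in F$. A \emph{null sequence} is a bounded sequence $v=(v_a)$ of non-random vectors with weak$^*$ limit $0$. For these we write $\|v\|=\lim\|v_a\|$ and $\ip vf=\lim\ip{v_a}{f_a}$, where $f=(f_a)$ is bounded in $F$.

Each definition made for $\Phi$ has a mirror image for $\Psi$, which we use without comment.

\section{Sums of Random Vectors.}

The results of this section hold in both $X$ and $Y$.

\begin{lemma}\label{cont}
If $(\xi_a)$ is $\rho$-null in $Y$ and $G$ is a random vector in $Y$ on the same probability space, then $\big(\Phi(G+\xi_a)-\Phi(G)\big)$ is $\rho$-null in $X$. The same is true of $\Psi$.
\end{lemma}
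\begin{proof}
Boundedness follows from (\ref{weak}). We need $\lim\|g(G+\xi_a)-g(G)\|_\rho=0$ for $g=T\delta_e$. This holds when $g$ lies in the vector lattice generated by the $\delta_f$, since $g$ is then a Lipschitz function of finitely many evaluations. It extends to all $g\in FBL[F]$ by (\ref{univ}).
\end{proof}

A norm with modulus of convexity of power type $q$ satisfies
\[\big|\tfrac12(u+v)\big|^q+c|u-v|^q\le\tfrac12(|u|^q+|v|^q)\]
for some $c>0$, see \cite{BCL}. Apply this with $u=e$ and $v=e+u_a$, use weak lower semicontinuity and rescale the norm. We obtain an equivalent norm $|\cdot|$ on $E$ such that
\begin{equation}\label{auc}
|e|^q+\lim\|u_a\|^q\le\lim|e+u_a|^q
\end{equation}
whenever $(u_a)$ is bounded with weak limit $0$.

\begin{lemma}\label{add}
Let $(x_a)$ be $\rho$-null in $X$ with $w_\rho(x_a)\le K$, and let $\Lambda\ge K^q$ and $\epsilon>0$. Suppose that $P:E\to[0,\infty)$ is homogeneous of degree $q$, is weakly continuous on bounded sets and satisfies $P\le\Lambda|\cdot|^q$. Then, for almost all $a$,
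\[P(e)+\|\ip{x_a}e\|_\rho^q\le(\Lambda+\epsilon)|e|^q\qquad\text{for all }e\in E.\]
\end{lemma}
\begin{proof}
Let $|e_a|=1$. As $E$ is reflexive we may write $e_a=e+u_a$, where $u_a$ has weak limit $0$. By (\ref{auc}),
\[\lim\big(P(e_a)+\|\ip{x_a}{e_a}\|_\rho^q\big)\le\Lambda|e|^q+K^q\lim\|u_a\|^q\le\Lambda.\qedhere\]
\end{proof}

For a random vector $\xi$, let $\tilde\xi=\xi$ if it lies in $X$ and $\tilde\xi=\Phi\xi$ if it lies in $Y$. By Lemma \ref{cont}, $(\tilde\xi_a)$ is $\rho$-null whenever $(\xi_a)$ is.

\begin{lemma}\label{hide}
Suppose that we are given $\delta>0$, a set $S\in\U$ and finitely many $\rho$-null sequences, each in $X$ or in $Y$. There is a non-empty finite set $I\subset S$ with the following property. If $b$ is an independent random index, uniformly distributed on $I$, then $w_\rho(\xi_b)\le\delta$ for each of the given sequences $(\xi_a)$.
\end{lemma}
\begin{proof}
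By (\ref{weak}) it suffices to deal with the sequences $(\tilde\xi_a)$. Let $K$ bound all the numbers $w_\rho(\tilde\xi_a)$. For any $L$, repeated use of Lemma \ref{add} gives a set $I\subset S$ with $L$ elements such that, for each sequence,
\[\sum_{a\in I}\|\ip{\tilde\xi_a}e\|_\rho^q\le(K^q+1)|e|^q\qquad(e\in E).\]
Hence $L^{-1}\sum_{a\in I}\|\ip{\tilde\xi_a}e\|_\rho^\rho\to0$ as $L\to\infty$, uniformly for $\|e\|\le1$.
\end{proof}

Finite families $\T_1,\dots,\T_M$ of random vectors, all in $X$ or all in $Y$, will be called \emph{$K$-separated} if
\[\sum_{j=1}^M\max_{\xi\in\T_j}\|\ip{\tilde\xi}e\|_2^q\le\big((CK)^q+1\big)|e|^q\qquad(e\in E).\]
Such families may be built one after another by using Lemma \ref{add} with $\epsilon=1/M$. Suppose that $\T_1,\dots,\T_{j-1}$ have been chosen in this way and that we are then given finitely many $2$-null sequences with $w_2\le K$. There is a set in $\U$ from which any finite set of indices may be taken, the corresponding terms of those sequences forming $\T_j$.

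\begin{lemma}\label{mart}
Let $\T_1,\dots,\T_M$ be $K$-separated families of random vectors with mean zero. Let $\xi_1,\dots,\xi_M$ be adapted to a finite filtration. Suppose that the conditional distribution of $\xi_j$, given the past, is always that of a member of $\T_j$. Then
\[w_2(\xi_1+\dots+\xi_M)\le c_KM^\alpha,\]
where $c_K$ depends only on $K$, $E$ and $T$.
\end{lemma}
\begin{proof}
For each element $f$ of the predual, the random variables $\ip{\xi_j}f$ are orthogonal. Regard $\xi_1,\dots,\xi_M$ as a single function on the disjoint union of $M$ copies of the probability space, and use (\ref{weak}) if they lie in $Y$. This gives
\[w_2\Big(\sum_j\xi_j\Big)\le C\sup_{\|e\|\le1}\Big(\sum_j\|\ip{\tilde\xi_j}e\|_2^2\Big)^{1/2}
\le CM^\alpha\sup_{\|e\|\le1}\Big(\sum_j\|\ip{\tilde\xi_j}e\|_2^q\Big)^{1/q}.\]
The last supremum is bounded in terms of $K$, $E$ and $T$ because the families are $K$-separated.
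\end{proof}

\section{Adding Noise.}

In this section $\rho$ is either $2$ or $4$.

\begin{definition}
A \emph{$\delta$-noise} at $h\in Y$ is a random vector $\zeta$ in $Y$ with
\[w_\rho(\zeta)\le\delta\quad\text{and}\quad w_\rho\big(\Phi(h+\zeta)-\Phi(h)\big)\le\delta.\]
A \emph{$(\delta,K)$-trial} at $h$ consists of a $\delta$-noise $\zeta$ at $h$ and a $\rho$-null sequence $(\xi_a)$, on the same probability space, with $\Ex\xi_a=0$ and $w_\rho(\xi_a)\le K$. Its \emph{response} is the sequence
\[d_a=\Ex\big[\Phi(h+\zeta+\xi_a)-\Phi(h+\zeta)\big].\]
\end{definition}

We do not require $\xi_a$ to be independent of $\zeta$. Observe that $\zeta$ is a $\delta$-noise at $h$ precisely when $\Phi(h+\zeta)-\Phi(h)$ is a $\delta$-noise at $\Phi(h)$ for $\Psi$. Observe also that a $\delta$-noise at $h$, followed by a $\delta'$-noise at whichever point is reached, is a $(\delta+\delta')$-noise at $h$.

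Let us say that a space has \emph{sufficient type} if it has some type $p_0$ with $1/p_0+\alpha<1$. We know that $E$ has sufficient type, and in \S6 we will see that $F$ does too.

\begin{proposition}\label{stable}
Let $h_0\in Y$ and $K,\epsilon,\delta>0$. There are $\delta'>0$ and a $\delta$-noise $\zeta$ at $h_0$ such that $H=h_0+\zeta$ has the following property. If a $(\delta',K)$-trial, with response $(d_{h,a})$, is given at each value $h$ of $H$, then
\[\lim\|\Ex\,d_{H,a}\|\le\epsilon.\]
If $F$ has sufficient type then the same is true for $\Psi$.
\end{proposition}
\begin{proof}
We may assume that $\delta\le\min(1,\epsilon/8)$. Let $M$ be large, put $\delta'=\delta/2M$ and suppose that no $\delta$-noise at $h_0$ works with this $\delta'$. We construct random vectors $H_0=h_0,H_1,\dots,H_M$, each obtained from the previous one by adding $(\delta/M)$-noises.

Given $H_{j-1}$, our supposition provides $(\delta',K)$-trials $\big(\zeta_h,(\xi_{h,a})\big)$ at its values $h$ such that the vectors $d_{j,a}=\Ex\,d_{H_{j-1},a}$ have norm greater than $\epsilon$ for all $a$ in some $S_j\in\U$. Shrink $S_j$ so that the $\xi_{h,a}$ with $a\in S_j$ may be used for the $j$'th of a sequence of $K$-separated families. Apply Lemma \ref{hide} to the finitely many sequences
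\[(\xi_{h,a})\quad\text{and}\quad\big(\Phi(h+\zeta_h+\xi_{h,a})-\Phi(h+\zeta_h)\big),\]
with $\delta'$ in place of $\delta$, to obtain a finite set $I_j\subset S_j$. Let $a_j$ be uniformly distributed on $I_j$ and independent of all earlier choices. On the event $H_{j-1}=h$, put
\[H_j=h+\zeta_h+\xi_{h,a_j},\]
using a new independent copy of the trial. We have then added a $(\delta/M)$-noise at $h$. In particular $Z_j=\Phi(H_j)-\Phi(H_{j-1})$ satisfies
\begin{equation}\label{small}
\big\|\Ex[Z_j\mid\text{steps }1,\dots,j-1]\big\|\le\delta/M.
\end{equation}

Now condition on $J=(a_1,\dots,a_M)$. The terms $\zeta_h$ contribute at most $\delta/2$ to $w_2(H_M\mid J)$, and Lemma \ref{mart} applies to the terms $\xi_{h,a_j}$. So, by (\ref{weak}),
\begin{equation}\label{upper}
\big\|\Ex[\Phi(H_M)\mid J]\big\|\le C\big(\|h_0\|+1+c_KM^\alpha\big).
\end{equation}

For $a\in I_j$ choose $e_{j,a}$ in the unit ball of $E$ with $\ip{d_{j,a}}{e_{j,a}}>\epsilon$, and put $u_j=e_{j,a_j}-\Ex e_{j,a_j}$. The $u_j$ are independent, have mean zero and have norm at most $2$. Hence
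\begin{equation}\label{type}
\Ex\Big\|\sum_ju_j\Big\|\le cM^{1/p},
\end{equation}
where $c$ depends only on the type constant of $E$.

We estimate $\Ex\ip{\Phi(H_M)}{u_j}$ by writing $\Phi(H_M)=\Phi(H_{j-1})+Z_j+\sum_{i>j}Z_i$. The first term contributes nothing, being independent of $a_j$. The last contributes at least $-2\delta$, by (\ref{small}). For the middle term, $\Ex[Z_j\mid a_j]$ is within $\delta'$ of $d_{j,a_j}$ and $\|\Ex Z_j\|\le\delta/M$, so it contributes at least $\epsilon-2\delta$. Thus $\Ex\ip{\Phi(H_M)}{u_j}\ge\epsilon/2$. Summing over $j$ and using (\ref{upper}) and (\ref{type}), we find that
\[\tfrac12\epsilon M\le cC\big(\|h_0\|+1+c_KM^\alpha\big)M^{1/p}.\]
This is false for large $M$, because $1/p+\alpha<1$.

Apart from the results of \S3, which hold on both sides, we have used a property of $E$ only in (\ref{type}). So the same proof works for $\Psi$ if $F$ has sufficient type.
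\end{proof}

\section{Almost Linear Maps.}

For a random vector $G$ in $Y$ and $y\in Y$, put
\[\Delta_G(y)=\Phi(G+y)-\Phi(G),\qquad A_Gy=\Ex\,\Delta_G(y).\]
By Lemma \ref{cont}, applying $A_G$ term by term takes null sequences to null sequences.

\begin{definition}
We say that $G$ is \emph{$(R,\eta)$-good} for $\Phi$ if the following hold for all null sequences $v,v^1,\dots,v^n$ of norm at most $R$.
\begin{enumerate}
\item[(i)] $\|\sum\lambda_iA_Gv^i\|\le\eta$ whenever $\lambda_i\ge0$, $\sum\lambda_i=1$ and $\sum\lambda_iv^i=0$.
\item[(ii)] $\lim w_2\big(\Delta_G(v_a)\big)\le\|T\|\,\|v\|+\eta$.
\end{enumerate}
For $\Psi$ we use $\|T^{-1}\|$ in (ii).
\end{definition}

For such sequences, (ii) gives $\|A_Gv\|\le\|T\|\,\|v\|+\eta$ and (i) gives $\|A_Gv+A_G(-v)\|\le2\eta$. If $\sum|t_i|\le1$, apply (i) to $-\sum t_iv^i$, the $\pm v^i$ and $0$. Together with the last inequality this shows that
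\begin{equation}\label{lin}
\Big\|A_G\Big(\sum t_iv^i\Big)-\sum t_iA_Gv^i\Big\|\le6\eta.
\end{equation}

\begin{proposition}\label{good}
Let $h\in Y$ and $R,\eta,\delta>0$. There is a $\delta$-noise $\zeta$ at $h$, for $\rho=4$, such that $G=h+\zeta$ is $(R,\eta)$-good for $\Phi$. If $F$ has sufficient type then we may also arrange that $\Phi(G)$ is $(R,\eta)$-good for $\Psi$.
\end{proposition}
\begin{proof}
Assume that $\delta\le1$. Choose $t\ge1$ with $2C(C\|h\|+1)/t\le\eta/2$ and put $K=t(R+1)$. Let $0<\epsilon\le\eta$, to be specified below. Proposition \ref{stable}, applied at $h$ with $\delta/2$, gives $H$ and $\delta'$, and we may take $\delta'\le\delta/2$. If $F$ has sufficient type, apply the proposition to $\Psi$ at $\Phi(h')$ for each value $h'$ of $H$, with the same $K$ and $\epsilon$ and with $\delta'$ in place of $\delta$. This gives $\delta'$-noises $\zeta_{h'}$ at the points $h'$. Otherwise put $\zeta_{h'}=0$. Let $G=H+\zeta_H$.

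Let $(\xi_a)$ be $4$-null, independent of $G$ and bounded by $K$, with $\Ex\xi_a=0$. Let $\Theta_a$ be any set of values of $G$. The noise $\zeta_{h'}$ and the sequence $1_{\Theta_a}(h'+\zeta_{h'})\,\xi_a$ form a $(\delta',K)$-trial at $h'$. Therefore
\begin{equation}\label{sets}
\lim\big\|\Ex\big[1_{\Theta_a}(G)\,\Delta_G(\xi_a)\big]\big\|\le\epsilon.
\end{equation}
If $F$ has sufficient type then the mirror image of (\ref{sets}) holds too. Indeed it holds conditionally on each $h'$, by using trials with zero noise. The rest of the proof uses only (\ref{sets}), so we give it only for $\Phi$.

Taking $\Theta_a$ to consist of all values gives (i). Next choose $\Theta_a$ according to the sign of a given $e_a\in E$ on $\Ex[\Delta_G(\xi_a)\mid G]$. This shows that
\[\lim w_1\big(\Ex[\Delta_G(\xi_a)\mid G]\big)\le2\epsilon.\]
Let $v$ be null with $\|v\|\le R$. We use the last estimate twice. First let $\xi_a=\pm v_a$ with equal probabilities. Then let $\xi_a$ be $tv_a$ with probability $1/(t+1)$ and $-v_a$ otherwise. Eliminating $\Delta_G(-v_a)$, we obtain
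\[\lim w_1(D_a)\le8\epsilon,\qquad\text{where }D_a=\Delta_G(v_a)-t^{-1}\Delta_G(tv_a).\]
Since $w_4(G)\le\|h\|+1$, (\ref{weak}) shows that, for $s>0$,
\[w_4\big(\Delta_G(sv_a)\big)\le\|T\|\big(s\|v_a\|+2\|h\|+2\big).\]
Thus $\lim w_4(D_a)$ has a bound which does not depend on $\epsilon$ or $v$. As $w_2\le w_1^{1/3}w_4^{2/3}$, we may choose $\epsilon$ so that $\lim w_2(D_a)\le\eta/2$. Finally $w_2\big(t^{-1}\Delta_G(tv_a)\big)\le\|T\|\,\|v_a\|+\eta/2$, by the choice of $t$, and (ii) follows.
\end{proof}

The important point in (ii) is that the bound does not involve $\|h\|$.

\section{The Type of $F$.}

We will use three classical facts, see \cite{MP} and \cite{Pi}. An infinite dimensional space has cotype $r$ for every $r$ greater than the supremum of those $s\ge2$ for which $\ell_s$ is finitely representable in it. A space has non-trivial type unless it contains the spaces $\ell_1^n$ almost isometrically. If $F^*$ has non-trivial type and cotype $r$, then $F$ has type $r'$, the conjugate exponent.

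Fix a dense sequence in $F$ and let $Y_a$ be the annihilator of its first $a$ terms. Every bounded sequence with $v_a\in Y_a$ is null.

\begin{proposition}\label{Ftype}
The space $F$ has sufficient type.
\end{proposition}
\begin{proof}
We may assume that $F$ is infinite dimensional. Since $X$ has cotype $p'$, (\ref{weak}) for counting measure gives
\[\Big(\sum\|y_i\|^{p'}\Big)^{1/p'}\le c\max_\pm\Big\|\sum\pm y_i\Big\|\]
for all finite families in $Y$. So $\ell_s$ is not finitely representable in $Y$ for any $s\in(p',\infty]$, and $Y$ has cotype $r$ for all $r>p'$. Fix such an $r$ with $1/r>\alpha$. It is enough to prove that $Y$ has non-trivial type.

Suppose not, so that no $Y_a$ has non-trivial type either. For each $n$ there are then null sequences $v^1,\dots,v^n$ in the unit ball with
\[\Big\|\sum t_iv^i_a\Big\|\ge\tfrac12\sum|t_i|\]
for all $a$ and all scalars $t_i$. For $\theta\in\{-1,1\}^n$ put $v^\theta=n^{-1}\sum\theta_iv^i$. Being superreflexive, $X$ has some type $s>1$. If $G$ is $(1,\eta)$-good with $\eta\le1$, then (\ref{lin}) shows that the average over $\theta$ of $\|A_Gv^\theta\|$ is at most $6\eta+c\,n^{1/s-1}$, where $c$ depends only on $X$ and $T$. Given $M$, choose $n$ and $\eta$ so that this is less than $1/4M$.

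Starting with $H_0=0$, construct $H_1,\dots,H_M$ as follows. At each value $h$ of $H_{j-1}$, Proposition \ref{good} gives a $(1/M)$-noise $\zeta_h$ such that $G_h=h+\zeta_h$ is $(1,\eta)$-good. Write $A_h=A_{G_h}$. By averaging, there is a single $\theta$ for which
\[\Ex\|A_{H_{j-1}}v^\theta\|+\Ex\|A_{H_{j-1}}(-v^\theta)\|<1/M.\]
The sequences
\[\Delta_{G_h}(\pm v^\theta_a)-A_h(\pm v^\theta_a)\]
are $2$-null and have mean zero. By (ii), they have $w_2\le K=2C+3$ for almost all $a$. Choose an index $a$ for which these random vectors form the $j$'th of a sequence of $K$-separated families, and for which $y_j=v^\theta_a$ satisfies $\Ex\|A_{H_{j-1}}(\pm y_j)\|\le1/M$. Let $\sigma_j$ be a new independent random sign. On the event $H_{j-1}=h$, put $H_j=G_h+\sigma_jy_j$, using a new independent copy of $G_h$.

Condition on $\sigma=(\sigma_1,\dots,\sigma_M)$. Then $\Phi(H_M)$ is the sum of three parts: the noises $\Phi(G_h)-\Phi(h)$, a martingale to which Lemma \ref{mart} applies, and the terms $A_{H_{j-1}}(\sigma_jy_j)$. It follows that
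\[\Ex\,w_1\big(\Phi(H_M)\mid\sigma\big)\le1+c_KM^\alpha+1.\]
On the other hand, $\Ex[H_M\mid\sigma]$ is within distance $1$ of $\sum\sigma_jy_j$. Hence, by (\ref{weak}),
\[\Ex\Big\|\sum_{j=1}^M\sigma_jy_j\Big\|\le1+C(2+c_KM^\alpha).\]
As $\|y_j\|\ge\frac12$ and $Y$ has cotype $r$, the left hand side is at least a constant multiple of $M^{1/r}$. This is a contradiction for large $M$.
\end{proof}

From now on, all the results of \S4 and \S5 are available for both $\Phi$ and $\Psi$.

\section{Comparing the Ultrapowers.}

For a random vector $G$ in $Y$, the mirror image of $A_G$ is
\[B_Gx=\Ex\big[\Psi(\Phi(G)+x)-G\big].\]
Averaging could, in principle, destroy the fact that $\Phi$ and $\Psi$ are mutually inverse. A second application of Proposition \ref{stable} shows that we can avoid this.

\begin{proposition}\label{inverse}
Let $v^1,\dots,v^n$ be null sequences in $Y$ of norm at most $1$, let $f^1,\dots,f^m$ be sequences in the unit ball of $F$ and let $0<\eta<1$. There is a random vector $G$ such that $G$ is $(C+1,\eta)$-good for $\Phi$, $\Phi(G)$ is $(C+1,\eta)$-good for $\Psi$ and
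\[|\ip{v^i-B_GA_Gv^i}{f^k}|\le3\eta\qquad(1\le i\le n,\ 1\le k\le m).\]
\end{proposition}
\begin{proof}
Apply Proposition \ref{stable} to $\Psi$ at $0$, with $\rho=2$, $K=C+2$, $\delta=1$ and $\epsilon=\eta/8nm$. This gives $\delta'>0$ and a random vector in $X$, which we write as $\Phi(H)$. At each value $h$ of $H$, Proposition \ref{good} gives a $\delta'$-noise $\zeta_h$ such that $G_h=h+\zeta_h$ satisfies the two goodness conditions. Write $A_h=A_{G_h}$ and $B_h=B_{G_h}$.

Suppose that no $G_h$ satisfies the remaining condition. Then there are $i$, $k$ and a sign $\tau$ such that
\begin{equation}\label{bad}
\tau\ip{v^i-B_hA_hv^i}{f^k}>3\eta
\end{equation}
for all $h$ in a set $\Theta$ with $\mathbb P(H\in\Theta)\ge1/2nm$.

For $h\notin\Theta$ use the zero trial at $\Phi(h)$. For $h\in\Theta$ use the noise $\Phi(G_h)-\Phi(h)$, and let $\xi_{h,a}$ be
\[\Delta_{G_h}(v^i_a)\quad\text{or}\quad-A_hv^i_a,\]
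according to the toss of an independent fair coin. This sequence is $2$-null and has mean zero. By (ii), $w_2(\xi_{h,a})\le K$ for almost all $a$, and we replace the other terms by $0$. So we have a $(\delta',K)$-trial for $\Psi$.

Since $\Psi\big(\Phi(G_h)+\Delta_{G_h}(v_a^i)\big)=G_h+v^i_a$, its response agrees, for almost all $a$, with
\[\tfrac12\big(v^i+B_h(-A_hv^i)\big).\]
Now $\|A_hv^i\|\le C+1$, so $\|B_h(-A_hv^i)+B_hA_hv^i\|\le2\eta$. By (\ref{bad}), pairing the response with $\tau f^k$ gives at least $\eta/2$. The mean response therefore has norm at least $\eta/4nm>\epsilon$, contrary to the choice of $H$.
\end{proof}

Let $\widehat E=E_\U/E$ and $\widehat F=F_\U/F$, where each space is embedded in its ultrapower as the constant sequences. We refer to \cite{He} for the standard facts about ultrapowers. In particular, if $Z$ is superreflexive then so are its ultrapowers, and $(Z_\U)^*=(Z^*)_\U$.

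\begin{theorem}\label{main}
Let $E$ be an admissible Banach space, $F$ any Banach space and $T:FBL[E]\to FBL[F]$ a surjective lattice isomorphism. Then $F$ is superreflexive. Moreover there are an ultrafilter $\V$ and linear operators
\[\widehat F\xrightarrow{\ U\ }(\widehat E)_\V\xrightarrow{\ Q\ }\widehat F\]
with $QU=I$ and $\|U\|\,\|Q\|\le\|T\|\,\|T^{-1}\|$. The same is true with $E$ and $F$ interchanged.
\end{theorem}
\begin{proof}
Let $X_0\subset X_\U$ and $Y_0\subset Y_\U$ be the subspaces formed by the classes of null sequences. As $E$ is superreflexive, $X_0=\widehat E^*$ and $X_0^*=\widehat E$. The natural pairing of $Y_0$ with $\widehat F$ is well defined and norms $Y_0$.

We claim that, for all finite dimensional subspaces $V\subset Y_0$ and $W\subset\widehat F$ and all $\epsilon>0$, there are linear maps $A:V\to X_0$ and $L:W\to\widehat E$ with
\begin{equation}\label{claim}
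\begin{gathered}
\|A\|\le\|T\|+\epsilon,\qquad\|L\|\le\|T^{-1}\|+\epsilon,\\
|\ip{Av}{Lf}-\ip vf|\le\epsilon\|v\|\,\|f\|\qquad(v\in V,\ f\in W).
\end{gathered}
\end{equation}
Choose bases $(v^i)$ of $V$ and $(f^k)$ of $W$, represented by sequences in the unit balls. Take $\kappa\ge1$ such that the coefficients of any unit vector of $V$ or $W$ have absolute sum at most $\kappa$. Let $G$ be given by Proposition \ref{inverse} for a small $\eta$.

Define $A$ linearly by $Av^i=A_Gv^i$. If $v\in V$ is a unit vector, then applying (\ref{lin}) and (ii) to $v/\kappa$ gives $\|Av\|\le\|T\|+7\kappa\eta$.

To define $L$ we use a standard Hahn--Banach argument. For null sequences $x$ in $X$ with $\|x\|\le C+1$, put $\phi_k(x)=\ip{B_Gx}{f^k}$. On the vector space of all null sequences in $X$, put
\[\pi_k(x)=\inf\Big\{\sum\lambda_i\big(\phi_k(x^i)+\eta\big):x=\sum\lambda_ix^i,\ \lambda_i\ge0,\ \|x^i\|\le C+1\Big\},\]
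the sums being finite. By (i) for $\Psi$, $\pi_k(0)\ge0$, so $\pi_k$ is real valued and sublinear. Choose a linear functional $\ell_k\le\pi_k$. On the ball of radius $C+1$ we have $\ell_k\le\phi_k+\eta$ and $|\phi_k(x)+\phi_k(-x)|\le2\eta$. It follows that $|\ell_k-\phi_k|\le3\eta$ on that ball. In particular $\ell_k$ is bounded, so it defines an element $Lf^k$ of $X_0^*=\widehat E$. Extend $L$ linearly. For unit vectors $f\in W$ and $x\in X_0$,
\[|\ip x{Lf}|\le|\ip{B_Gx}f|+3\kappa\eta\le\|T^{-1}\|+4\kappa\eta.\]
Also $|\ip{Av^i}{Lf^k}-\ip{v^i}{f^k}|\le6\eta$, by Proposition \ref{inverse}. Taking $\eta$ small enough proves the claim.

If $W$ is chosen so that it almost norms $V$, then (\ref{claim}) shows that $A$ is an isomorphic embedding with distortion close to at most $\|T\|\,\|T^{-1}\|$. Thus $Y_0$ is crudely finitely representable in $X_0$, and hence is superreflexive.

Suppose that $Y$ were not superreflexive, so that neither is any $Y_a$. By James' criterion \cite{Ja}, there would be $z_1,\dots,z_a$ in the unit ball of $Y_a$ and $z_1^*,\dots,z_a^*$ in the unit ball of its dual, with $z_i^*(z_k)$ equal to $\frac12$ if $i\le k$ and to $0$ otherwise. The ultraproduct of the $Y_a$ would contain an infinite such system, so would not be reflexive. But this ultraproduct is a subspace of $Y_0$. Hence $F$ is superreflexive and $Y_0=\widehat F^*$.

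Direct the triples $(V,W,\epsilon)$ in the natural way and let $\V$ be an ultrafilter which refines the order filter. The maps $L$ and $A$ induce linear operators
\[U:\widehat F\to(\widehat E)_\V,\qquad\mathcal A:\widehat F^*\to(\widehat E^*)_\V=\big((\widehat E)_\V\big)^*.\]
They have norms at most $\|T^{-1}\|$ and $\|T\|$ respectively, and $\ip{\mathcal Av}{Uf}=\ip vf$. As all these spaces are reflexive, $Q=\mathcal A^*$ maps $(\widehat E)_\V$ into $\widehat F$, and $QU=I$.

Both spaces are now known to be superreflexive and to have sufficient type. So Proposition \ref{inverse} and the argument above apply equally with $E$ and $F$ interchanged.
\end{proof}

\section{Which Spaces are Determined?}

We now drop our standing assumptions on $E$ and $F$.

\begin{definition}
A Banach space $E$ is \emph{self-similar} if there are bounded sequences $(U_a)$ and $(Q_a)$ of operators on $E$ such that $Q_aU_a=I$ and $Q_a\to0$ in the weak operator topology.
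\end{definition}

Any space isomorphic to its own $\ell_r$-sum is self-similar, so $\ell_r$ and $L_r$ are. Using shifts, we see that $S_r$ and all spaces with a symmetric basis are self-similar too.

\begin{corollary}\label{ribe}
Suppose that $FBL[E]$ and $FBL[F]$ are lattice isomorphic and that at least one of $E$ and $F$ is admissible. If $E$ is self-similar then it is isomorphic to a complemented subspace of an ultrapower of $F$. In particular, $E$ is crudely finitely representable in $F$.
\end{corollary}
\begin{proof}
Both spaces are superreflexive, by Theorem \ref{main}. The operator $E_\U\to E$ which takes $(x_a)$ to the weak limit of $(Q_ax_a)$ vanishes on the constant sequences, and it is a left inverse of $e\mapsto(U_ae)$. So $E$ is isomorphic to a complemented subspace of $\widehat E$, and hence of an ultrapower of $\widehat F$. Taking weak limits projects $F_\U$ onto $F$, so $\widehat F$ is isomorphic to a complemented subspace of $F_\U$. Finally, an ultrapower of $F_\U$ is an ultrapower of $F$.
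\end{proof}

The spaces $S_r$ and $L_r$ have the same type and the same cotype, but their free Banach lattices differ for a finer reason.

\begin{corollary}
If $1<r<\infty$ and $r\ne2$, then there is no Banach lattice $F$ for which $FBL[F]$ is lattice isomorphic to $FBL[S_r]$.
\end{corollary}
\begin{proof}
An ultrapower of a Banach lattice is a Banach lattice. By \cite{GL}, $S_r$ fails to have local unconditional structure, so it is not isomorphic to a complemented subspace of one.
\end{proof}

For $\ell_r$-sums, local information is enough to give a complete answer.

\begin{theorem}
Let $1<r<\infty$. Suppose that $E$ and $F$ are countable $\ell_r$-sums of finite dimensional spaces, that $E\cong\ell_r(E)$ and $F\cong\ell_r(F)$, and that $E$ is admissible. Then the following are equivalent.
\begin{enumerate}
\item[(i)] $FBL[E]$ and $FBL[F]$ are lattice isomorphic.
\item[(ii)] $E$ and $F$ are isomorphic.
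\end{enumerate}
\end{theorem}
\begin{proof}
That (ii) implies (i) follows from the universal property. Assume (i) and write $E=(\sum E_n)_{\ell_r}$ with each $E_n$ finite dimensional. By Corollary \ref{ribe}, the identities of the $E_n$ factor through an ultrapower of $F$ with a uniform bound. As $F$ is superreflexive, both factors are represented by families of finite rank operators. So these identities factor through $F$ itself with a uniform bound. Thus $E$ is isomorphic to a complemented subspace of $\ell_r(F)\cong F$. Similarly $F$ is isomorphic to a complemented subspace of $E$. Both spaces are isomorphic to their squares, so Pe\l czy\'nski's decomposition method gives (ii).
\end{proof}

\begin{corollary}\label{lr}
Let $1<r<\infty$ and let $F$ be self-similar. If $FBL[F]$ is lattice isomorphic to $FBL[L_r]$, then $F$ is isomorphic to a complemented subspace of $L_r$. If $FBL[F]$ is lattice isomorphic to $FBL[\ell_r]$, then $F$ is isomorphic to $\ell_r$.
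\end{corollary}
\begin{proof}
In either case Corollary \ref{ribe} shows that $F$ is isomorphic to a complemented subspace of some $L_r(\mu)$, and hence of $L_r$ because $F$ is separable. Being self-similar and non-zero, $F$ is infinite dimensional. This settles the first statement, and the second when $r=2$.

For the second statement with $r\ne2$, suppose that $(y_n)\subset F^*$ were equivalent to the unit vector basis of $\ell_2$. By (\ref{weak}) and Lemma \ref{cont}, $(\Phi y_n)$ would be seminormalized in $\ell_{r'}$ with a weakly null subsequence. A further subsequence would be equivalent to the unit vector basis of $\ell_{r'}$. Applying (\ref{weak}), with $\rho=1$, to $M$ terms of it would make $M^{1/2}$ and $M^{1/r'}$ comparable, which is absurd. So $F^*$ is isomorphic to an infinite dimensional complemented subspace of $L_{r'}$ which does not contain $\ell_2$. By the theorem of Johnson and Odell \cite{JO}, it is isomorphic to $\ell_{r'}$.
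\end{proof}

\section{Some Open Problems.}

The restriction on $p$ and $q$ enters only when $M^{1/2-1/q}$ is compared with $M^{1-1/p}$, or with a slightly smaller power.

\begin{question}
Does Theorem \ref{main} hold for every separable superreflexive space $E$?
\end{question}

Our noise affects only those vectors which lie beyond it, so it tells us nothing about a fixed finite dimensional subspace. This is why the theorem concerns $\widehat E$ and $\widehat F$.

\begin{question}
If $E$ is admissible and $FBL[F]$ is lattice isomorphic to $FBL[E]$, must $F$ be crudely finitely representable in $E$? Can self-similarity be omitted from Corollary \ref{lr}?
\end{question}

\end{document}
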